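\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\pf}{pf}

\begin{document}
\begin{center}
{\bf\LARGE A short proof of the classification of conical symplectic hypersurfaces in dimension four\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

\begin{abstract}
Yamagishi proved that the Slodowy slices $X_n$, $n\ge2$, are the only indecomposable conical symplectic hypersurfaces of dimension four. We give a short proof of this theorem which needs no computer calculation. The Jacobian ring yields one inequality between the degrees, this inequality produces a second grading, and the two gradings determine the Poisson bracket.
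\end{abstract}

\section{Introduction}\label{s1}

All varieties in this paper are complex. Following Beauville \cite{B}, we call a normal variety with an algebraic symplectic form on its smooth locus a {\em symplectic variety} if the form acquires no poles on a resolution. Such a variety is {\em conical} if it is affine and has a contracting $\C^*$-action for which the form is homogeneous.

Very few conical symplectic varieties are hypersurfaces. Lehn, Namikawa, Sorger and van Straten \cite{LNSvS} reduced the study of these hypersurfaces to the {\em indecomposable} ones, and asked whether the following list is complete:\\
$\bullet$ the ADE surface singularities;\\
$\bullet$ the fourfolds $X_n$, $n\ge2$, which are the Slodowy slices to the orbits $[2n-2,1,1]$ in the nilpotent cones of $\mathfrak{sp}_{2n}$ \cite{LNS};\\
$\bullet$ one sixfold, a Slodowy slice of type $G_2$ \cite{LNS}.\\
Yamagishi \cite{Y} settled the four-dimensional case. Our purpose is to give a simpler proof of his theorem. The terms in the statement are explained in Section \ref{s2}.

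\begin{thm}\label{main}
Every four-dimensional indecomposable conical symplectic hypersurface $X$ admits a conical $\C^*$-action for which it is isomorphic, as a conical symplectic variety, to $X_n$ for some $n\ge2$.
\end{thm}

The proof in \cite{Y} is the only earlier one that we know of. It first finds a normal surface of type $A$ in the singular locus. This step uses the classification of conical symplectic surfaces, a study of their non-normal models and of the ramification points of their projectivizations, and a case division on degrees whose last case is done by computer. The bracket is then found by following monomials through the Jacobi identities. None of these steps occurs below, and we use no result of \cite{Y}.

Our proof has two parts. Let $d$ be the degree of the equation $f$ of $X$, let $d_1,\dots,d_5$ be the degrees of the coordinates, and let $s$ be the weight of the symplectic form. In the first part (Section \ref{s3}) we show that
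$$d\le 6s\qquad\text{or}\qquad d<3\max_i d_i .$$
Away from the origin, $X$ has transversal ADE singularities. When $d>6s$, a certain element of low degree in the transversal Milnor algebra is independent of all choices. It extends over the origin because the Jacobian ring of $f$ is Cohen--Macaulay, and comparing degrees gives the inequality.

The second part (Section \ref{s4}) is elementary. The inequality implies that $X$ has a nonzero point at which only coordinates of the top degree are nonzero. At this point the Euler vector field agrees with a Hamiltonian vector field, which gives a second grading. We find its weights by restricting $f$ to a few coordinate planes and axes, and then read off the bracket.

Several ideas are taken from earlier work. The Pfaffian identity (\ref{Pf}) is due to \cite{LNSvS} and is also the starting point of \cite{Y}. From \cite{Y} we take the ideas of testing this identity at the coordinate point of top degree, of defining a second grading by a function of degree $s$, and of exploiting double homogeneity. The transversal Milnor algebras form the local system introduced by Namikawa \cite[\S1]{N} in his work on Poisson deformations. Our Lemma \ref{chart} is an ambient version of his local normal form, and Lemma \ref{glue} checks by hand a small part of his description of the monodromy. The Cohen--Macaulay property is already implicit in the proof of \cite[Proposition 1.4]{B}. What we add is the inequality above and the short passage from it to the theorem.

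\vspace{3mm}
\noindent
\underline{Convention}\\
As in \cite{Y}, a polynomial {\em contains} a monomial if the coefficient of that monomial is nonzero. The {\em $(x_i,x_j)$-plane} is the subspace of $\C^5$ on which the other three coordinates vanish.

\section{Symplectic hypersurfaces and their Poisson matrices}\label{s2}

Let $(X=\mathrm{Spec}\,R,\omega)$ be a conical symplectic variety. Thus $R=\bigoplus_{e\ge0}R_e$ with $R_0=\C$, and $\omega$ is homogeneous of some weight $s$. One has $s>0$ \cite[Lemma 2.2]{LNSvS}. As $X$ is normal, $\omega$ defines a Poisson bracket of degree $-s$ on $R$. An isomorphism of conical symplectic varieties is the same thing as an isomorphism of graded Poisson algebras.

From now on $X$ is a hypersurface of dimension four. We write
$$R=P/(f),\qquad P=\C[x_1,\dots,x_5],\qquad \deg x_i=d_i>0,\qquad \deg f=d .$$
Let $\m=(x_1,\dots,x_5)$, and let $\E=\sum d_ix_i\,\partial/\partial x_i$ be the Euler vector field. For a skew-symmetric $5\times5$ matrix $\Theta$, define the vector $\pf(\Theta)$ by
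$$\pf(\Theta)_i=(-1)^{i+1}(\Theta_{ab}\Theta_{ce}-\Theta_{ac}\Theta_{be}+\Theta_{ae}\Theta_{bc}),$$
where $a<b<c<e$ are the indices other than $i$. It satisfies $\Theta\cdot\pf(\Theta)=0$, and it is nonzero exactly where $\Theta$ has rank $4$. We recall the following lemma together with its short proof.

\begin{lem}[{\cite[Lemma 2.7]{LNSvS}}]\label{lift}
The bracket of $R$ lifts to a Poisson bracket of degree $-s$ on $P$. Its {\em Poisson matrix} $\Theta=(\{x_i,x_j\})$ satisfies, for a suitable scaling of $f$,
\begin{equation}\label{Pf}
\grad(f)=\pf(\Theta).
\end{equation}
Moreover $d=d_1+\dots+d_5-2s$ and $\{f,P\}=0$.
\end{lem}

\begin{proof}
Lift the brackets of the generators to a skew-symmetric matrix $\Theta$ with $\deg\Theta_{ij}=d_i+d_j-s$. On $X_{\rm reg}$ it has rank $4$, and both $\grad(f)$ and $\pf(\Theta)$ span its kernel. Their ratio is a unit of the normal graded domain $R$, hence a constant, which we scale to $1$. This gives the formula for $d$. The entries of $\grad(f)-\pf(\Theta)$, and the Jacobi expressions in three distinct variables, lie in $(f)$ and have degree less than $d$. Hence they vanish. Finally $\Theta\cdot\grad(f)=0$ means $\{f,P\}=0$.
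\end{proof}

In any other system of local coordinates $y_1,\dots,y_5$, the identity (\ref{Pf}) holds with its right side multiplied by the function $\rho$ defined by $dx_1\wedge\dots\wedge dx_5=\rho\,dy_1\wedge\dots\wedge dy_5$. In particular, a homogeneous change of coordinates of $P$ only requires us to rescale $f$.

\begin{dfn}
$X$ is {\em indecomposable} if the origin is a Poisson subscheme, that is, if all $\Theta_{ij}$ lie in $\m$.
\end{dfn}

We assume this for the rest of the paper. Then (\ref{Pf}) gives
\begin{equation}\label{cube}
f\in\m^3 .
\end{equation}

The variety $X_n$ is described as follows \cite{LNSvS}. Take coordinates $x,h,y,e_0,e_1$ of degrees $2,2,2,2n-1,2n-1$, and put $\Delta=h^2+4xy$. The equation is $f_n=-ye_0^2+he_0e_1+xe_1^2+\Delta^n$, and the Poisson matrix is
$$\Theta_n=\begin{pmatrix}
0&-2x&h&0&e_0\\
2x&0&-2y&e_0&-e_1\\
-h&2y&0&e_1&0\\
0&-e_0&-e_1&0&2n \Delta^{n-1}\\
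-e_0&e_1&0&-2n \Delta^{n-1}&0
\end{pmatrix}.$$
So $x,h,y$ span $\mathfrak{sl}_2$ and $e_0,e_1$ span its standard representation. One has $\pf(\Theta_n)=-\grad(f_n)$.

Besides the list of equations of rational double points, we use four general results.

\begin{itemize}
\item[(F1)] A symplectic variety has rational singularities. If it is a singular local complete intersection, its singular locus has codimension at most $3$ \cite[Propositions 1.3 and 1.4]{B}.
\item[(F2)] A symplectic variety is a finite union of smooth locally closed Poisson subvarieties on which the bracket is nondegenerate \cite[Theorem 2.3]{K}.
\item[(F3)] If a holomorphic Poisson bracket on a $5$-manifold has rank $2$ at $p$, then there are coordinates $u,v,x,y,z$ centred at $p$ such that $\{u,v\}=1$, the functions $u,v$ commute with $x,y,z$, and the brackets among $x,y,z$ do not depend on $u,v$. This is Weinstein's splitting theorem \cite{W}; see \cite[Chapter 1]{LPV} for the holomorphic case.
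\item[(F4)] Let $\Theta$ be an alternating $5\times5$ matrix with entries in the maximal ideal of a regular local ring. If the entries of $\pf(\Theta)$ generate an ideal of height $3$, then they generate it minimally and the quotient ring is Gorenstein \cite[Theorem 2.1]{BE}.
\end{itemize}

\section{The singular surface}\label{s3}

Let $J\subset P$ be the ideal generated by the partial derivatives of $f$. It contains $f$, and its zero set is the singular locus $\Sigma$ of $X$. We describe $\Sigma$ away from the origin, and then derive the inequality announced in the introduction.

\subsection{Local structure}\label{s31}

A germ in three variables which defines a rational surface singularity becomes, in suitable holomorphic coordinates, exactly one of the following polynomials $F$ (see \cite{D}). Each is homogeneous of weight $N$ for the given weights. The last column will be used in \S\ref{s32}.
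$$\begin{array}{c|c|c|c|c}
\text{type}&F&\wt(x,y,z)&N&c\\ \hline
A_{r-1}\ (r\ge2)&x^r+yz&(1,r/2,r/2)&r&x^2\\
D_r\ (r\ge4)&x^{r-1}+xy^2+z^2&(2,r-2,r-1)&2r-2&x\\
E_6&x^4+y^3+z^2&(3,4,6)&12&y\\
E_7&x^3y+y^3+z^2&(4,6,9)&18&y\\
E_8&x^5+y^3+z^2&(6,10,15)&30&y
\end{array}$$
In every row the three weights add up to $N+1$, and none of them exceeds $N/2$.

\begin{lem}\label{chart}
Let $p\in\Sigma\setminus\{0\}$. There are holomorphic coordinates $u,v,x,y,z$ on $\C^5$ centred at $p$, a unit $\rho=\rho(x,y,z)$ and a polynomial $F$ from the table such that
\begin{itemize}
\item[\rm(a)] $\{u,v\}=1$, and $u,v$ commute with $x,y,z$;
\item[\rm(b)] $dx_1\wedge\dots\wedge dx_5=\rho\,du\wedge dv\wedge dx\wedge dy\wedge dz$ and $f=\rho(0)F(x,y,z)$;
\item[\rm(c)] $\rho\{y,z\}=f_x$, $\rho\{z,x\}=f_y$ and $\rho\{x,y\}=f_z$.
\end{itemize}
\end{lem}

\begin{proof}
By (F2), $\Theta$ vanishes at only finitely many points of $X$. They form a $\C^*$-stable set, so $\Theta(p)\ne0$. By (\ref{Pf}) the rank of $\Theta(p)$ is therefore $2$. Choose coordinates as in (F3). Since $f$ commutes with $u$ and $v$, it depends only on $x,y,z$. Thus $(X,p)$ is the product of $(\C^2,0)$ and a singular surface germ, which is rational by (F1). After changing $x,y,z$ we have $f=F$.

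Define $\rho$ by the first equation in (b). Then (\ref{Pf}) becomes (c), and (c) shows that $\rho$ does not depend on $u,v$. Substituting $t^{\wt x}x,\ t^{\wt y}y,\ t^{\wt z}z$ for $x,y,z$ turns $f$ into $t^NF$ and multiplies $\rho(0)$ by $t^{N+1}$. A suitable $t\in\C^*$ gives $f=\rho(0)F$.
\end{proof}

We call such coordinates a {\em standard chart}. In a standard chart $\Sigma=\{x=y=z=0\}$, and translating $u,v$ gives standard charts at the nearby points of $\Sigma$.

\begin{lem}\label{basic}
\begin{itemize}
\item[\rm(1)] For each $p\in X$ there is a linear form $\ell$ in $x_1,\dots,x_5$ such that $(\E g)(p)=\{\ell,g\}(p)$ for all $g\in P$.
\item[\rm(2)] At every point other than the origin, $f$ vanishes to order at most $2$.
\item[\rm(3)] $\Sigma$ contains no coordinate plane.
\item[\rm(4)] $P/J$ is Cohen--Macaulay of dimension $2$, and $d_i<d$ for all $i$.
\end{itemize}
\end{lem}

\begin{proof}
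The image of $\Theta(p)$ is $T_pX$ if $p\in X_{\rm reg}$. By Lemma \ref{chart}, $\Sigma\setminus\{0\}$ is smooth of dimension $2$ at each of its points $p$, and there the image of $\Theta(p)$ is $T_p\Sigma$. Since $\E$ is tangent to $X$ and to $\Sigma$ and vanishes at the origin, (1) follows. Statement (2) is visible in the table.

Suppose that $\Sigma$ contains the $(x_i,x_j)$-plane $L$. Then the image of $\Theta(p)$ is $L$ for every nonzero $p\in L$. So $\Theta_{ij}|_L$ is a polynomial in two variables whose only zero is the origin, which is impossible. This proves (3).

By (\ref{cube}) the origin is singular, and by (F1) it is not the only singular point. Hence $\dim\Sigma=2$, and (F4) applies to $P_\m$. Thus the graded ring $P/J$ is Cohen--Macaulay. Also, each $\partial f/\partial x_i$ is a nonzero element of $\m$, so $d_i<d$.
\end{proof}

\subsection{Central elements modulo the Jacobian ideal}\label{s32}

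Fix a standard chart at $p\in\Sigma\setminus\{0\}$, and let $\cO=\C\{u,v,x,y,z\}$ be the ring of holomorphic germs at $p$. Then
$$\cO/J\cO=\C\{u,v\}\otimes M,\qquad M=\C[x,y,z]/(F_x,F_y,F_z),$$
and the finite-dimensional algebra $M$ is graded by $\wt$. As $J$ is homogeneous, $\E$ acts on $\cO/J\cO$.

\begin{lem}\label{milnor}
\begin{itemize}
\item[\rm(1)] The class of $g\in\cO$ lies in $M$ if and only if $\{g,\cO\}\subset J\cO$.
\item[\rm(2)] We have $d=Ns$, and $\E$ acts on the part of $M$ of weight $k$ as multiplication by $ks$.
\end{itemize}
In particular, the subalgebra $M\subset\cO/J\cO$ and its grading do not depend on the chart.
\end{lem}

\begin{proof}
(1) By (a) and (c), the condition holds for every function of $x,y,z$. By the Leibniz rule it then holds for every element of $J\cO$. Conversely, it implies $\partial_ug,\partial_vg\in J\cO$, so that the class of $g$ lies in $M$.

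(2) Let $\E_0=\wt(x)x\partial_x+\wt(y)y\partial_y+\wt(z)z\partial_z$. The vector field $\zeta=\E-\frac dN\E_0$ annihilates $F$. Since $F_x,F_y,F_z$ is a regular sequence in $\cO$, we have
$$(\zeta x,\zeta y,\zeta z)=(F_x,F_y,F_z)\,A$$
for a skew-symmetric matrix $A$ over $\cO$. Hence $\E$ acts on $M$ as $\frac dN\E_0$.

It remains to prove $d=Ns$. The divergence of $\E$ with respect to $dx_1\wedge\dots\wedge dx_5$ is $\sum d_i=d+2s$. In the chart this reads
$$d+2s=\frac{\E\rho}{\rho}+\bigl(\partial_u\E u+\partial_v\E v\bigr)+\bigl(\partial_x\zeta x+\partial_y\zeta y+\partial_z\zeta z\bigr)+\frac dN(N+1).$$
Evaluate the right side at $p$. The first term is $0$, because $\E x,\E y,\E z$ vanish at $p$. The second is $\{\E u,v\}+\{u,\E v\}=(\E+s)\{u,v\}=s$. The third is the trace of the product of the symmetric Hessian of $F$ and the skew-symmetric matrix $A$, so it is $0$. Thus $d+2s=s+d+d/N$.
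\end{proof}

Now suppose that $N>6$. Then the monomial $c$ in the table is nonzero in $M$, and
\begin{equation}\label{third}
0<\wt(c)\le N/3 .
\end{equation}

\begin{lem}\label{glue}
If $N>6$, the class of $c$ in $\cO/J\cO$ does not depend on the standard chart.
\end{lem}

\begin{proof}
Let $u',v',x',y',z'$ be a second standard chart at $p$, with unit $\rho'$. Put $\delta=\rho(0)/\rho'(0)$ and $\phi=(x',y',z')|_{u=v=0}$. Since $x',y',z'$ vanish on $\Sigma$, the Jacobian matrix of the coordinate change at $p$ is block triangular. Its $(u,v)$-block has determinant $\{u',v'\}(p)=1$. So by (b), $\phi$ is an automorphism of $(\C^3,0)$, the two charts have the same $F$, and
$$\det D\phi(0)=\delta,\qquad F\circ\phi=\delta F .$$

By Lemma \ref{milnor}, the classes of $x',y',z'$ lie in $M$ and have the weights of $x,y,z$ respectively. These weights are at most $N/2$, whereas $F_x,F_y,F_z$ have weight at least $N/2$. Hence no component of $\phi$ has a term of smaller weight than the corresponding variable. Let $\psi$ consist of the terms of exactly that weight. Then $\psi\equiv(x',y',z')$ modulo $J\cO$, and taking terms of lowest weight gives
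$$\det D\psi=\delta,\qquad F\circ\psi=\delta F .$$
We have to show that $c\circ\psi=c$. The first component of $\psi$ is $\lambda x$ for some $\lambda\in\C^*$.

In type $A$, setting $x=0$ shows that the $(y,z)$-block of the linear part of $\psi$ multiplies the quadratic form $yz$ by $\delta$. Its determinant is thus $\pm\delta$. Hence $\lambda=\pm1$, and $x^2$ is fixed.

In types $D$ and $E$ we have $\wt x<\wt y<\wt z$, since $N>6$. Hence
$$\psi=(\lambda x,\ \mu y+q(x),\ \nu z+q'(x,y)),\qquad\lambda\mu\nu=\delta .$$
The coefficient of $z^2$ in $F\circ\psi$ gives $\nu^2=\delta$, and so $\delta=\lambda^2\mu^2$. In type $D$, the coefficient of $xy^2$ gives $\delta=\lambda\mu^2$, so $\lambda=1$ and $x$ is fixed. In type $E$ we have $q=0$, because $\wt x$ does not divide $\wt y$. The coefficient of $y^3$ gives $\delta=\mu^3$, so $\mu=\lambda^2$ and $\delta=\lambda^6$. The remaining monomial of $F$ gives $\delta=\lambda^4$ or $\delta=\lambda^5$. Hence $\mu=\lambda^2=1$, and $y$ is fixed.
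\end{proof}

\begin{prop}\label{ineq}
Either $d\le6s$ or $d<3\max_id_i$.
\end{prop}

\begin{proof}
Assume $d>6s$, so that $N=d/s>6$. Let $Z$ be the possibly non-reduced complex space defined by $J$. On one connected component of $Z\setminus\{0\}$, glue the local functions $c$ by Lemma \ref{glue}. On any other component take the function $0$. We obtain a nonzero holomorphic section $\gamma$ of the structure sheaf of $Z\setminus\{0\}$. By Lemma \ref{milnor} and (\ref{third}), it satisfies $\E\gamma=e\gamma$ with $0<e\le d/3$.

By Lemma \ref{basic}(4), $P/J$ is a free module with a finite homogeneous basis $(b_i)$ over $\C[t_1,t_2]$, where $t_1,t_2$ is a homogeneous system of parameters. Hence $\gamma=\sum\gamma_i(t_1,t_2)b_i$ for unique holomorphic functions $\gamma_i$ on $\C^2\setminus\{0\}$. By Hartogs' theorem they are entire, and $\E\gamma=e\gamma$ forces them to be weighted homogeneous polynomials. So $\gamma$ is represented by a polynomial $g\in P_e\setminus J$. Freeness also shows that an element of $P/J$ which is zero on $Z\setminus\{0\}$ is zero. Therefore Lemma \ref{milnor}(1) gives $\{g,x_i\}\in J$ for all $i$.

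These brackets are not all zero. Otherwise $g$ would be constant on the connected symplectic manifold $X_{\rm reg}$, and since $e>0$ we would get $g\in(f)\subset J$. Put $m=\max_id_i$. The degree of $\{g,x_i\}$ is at most $d/3+m-s$, while every nonzero homogeneous element of $J$ has degree at least $d-m$. Thus $d-m<d/3+m$, that is, $d<3m$.
\end{proof}

\begin{rem}
The three families of degrees which remain near the end of \cite[\S4.1]{Y} all have $d=3\max_id_i>6s$, so Proposition \ref{ineq} excludes them at once. They include the degrees $(3,4,5,6,8)$, which are treated there by computer.
\end{rem}

\section{Classification in dimension four}\label{s4}

We now prove Theorem \ref{main}. We construct a second grading in \S\ref{s41} and use it to compute the Poisson matrix in \S\ref{s42}. From Section \ref{s3} we need only Lemma \ref{basic} and Proposition \ref{ineq}.

\subsection{$X$ carries a second grading}\label{s41}

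Our aim here is the following statement.

\begin{prop}\label{grading}
One can choose the homogeneous coordinates of $P$ so that $d_1=s$ and $\{x_1,x_i\}=w_ix_i$ for all $i$, where the $w_i$ are real numbers, not all zero.
\end{prop}

For $e\in\{d_1,\dots,d_5\}$, let $V_e\subset\C^5$ be the subspace on which all coordinates of degree different from $e$ vanish. If a homogeneous element of $\m$ does not vanish identically on $V_e$, its degree is a positive multiple of $e$. If $V_e\cap X=\{0\}$, then $V_e$ is a line, and $d/e$ is an integer which is at least $3$ by (\ref{cube}).

\begin{lem}\label{top}
Let $m=\max_id_i$. Then $V_m\cap X\ne\{0\}$.
\end{lem}

\begin{proof}
Suppose not. Then just one coordinate, say $x_5$, has degree $m$, and $d\ge3m$. Proposition \ref{ineq} gives $d\le6s$, hence $m\le2s$. The derivative $\partial f/\partial x_5$ is not identically zero on $V_m$. By (\ref{Pf}), the indices $1,\dots,4$ therefore split into two pairs $\{i,j\}$ with $\Theta_{ij}|_{V_m}\ne0$. For each pair we have $d_i+d_j-s\ge m$ and $d_i,d_j<m$, so $d_i,d_j>s$. We conclude that
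$$s<d_i\le2s\qquad(i=1,\dots,5).$$

Suppose that some $V_e\cap X$ has a point $p\ne0$, and choose $j$ with $x_j(p)\ne0$. By Lemma \ref{basic}(1), $\Theta_{ij}(p)\ne0$ for some $i$. Then $e$ divides $d_i-s$, although $0<d_i-s\le s<e$. Hence $V_e\cap X=\{0\}$ for every $e$. It follows that $d/d_1,\dots,d/d_5$ are five distinct integers. This is absurd, since $3\le d/d_i<6$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{grading}]
Take $0\ne p\in V_m\cap X$, and take $\ell$ as in Lemma \ref{basic}(1). Let $\ell_s$ be the part of $\ell$ of degree $s$. For $a\in P_m$, the bracket $\{x_i,a\}\in\m$ has degree $m+d_i-s<2m$, so it vanishes at $p$ unless $d_i=s$. Therefore
$$\{\ell_s,a\}(p)=\{\ell,a\}(p)=m\,a(p)\qquad(a\in P_m),$$
and $m$ is an eigenvalue of $\{\ell_s,-\}$ on $P_m$.

The operator $\{\ell_s,-\}$ preserves degrees, annihilates $f$, and is a derivation of both the product and the bracket. Its generalized eigenvalues thus add under products and brackets. Let $\xi$ be the operator which acts on each generalized eigenspace by the real part of the eigenvalue. Then $\xi$ again preserves degrees, annihilates $f$, and is a derivation of both operations. It is diagonalizable and nonzero. Choose homogeneous coordinates with $\xi x_i=w_ix_i$. The $w_i$ are real and not all zero.

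A standard argument shows that $\xi$ is Hamiltonian. On $X_{\rm reg}$ it preserves $\omega$, so $\iota_\xi\omega$ is a closed form of weight $s$. Cartan's formula shows that this form is the differential of the function $s^{-1}\omega(\xi,\E)$, which lies in $R_s$ by normality. Hence there is $g\in P_s$ with $\{g,x_i\}\equiv w_ix_i$ modulo $f$. Since $d_i<d$, these congruences are equalities.

We have $g\notin\m^2$, because $\{\m^2,P\}\subset\m^2$. We also have $\xi g=\{g,g\}=0$. So we can replace one of the coordinates of degree $s$ by $g$, and call it $x_1$.
\end{proof}

\subsection{The Poisson matrix of $X$ is $\Theta_n$}\label{s42}

Use the coordinates of Proposition \ref{grading}. In this subsection the {\em weight} of a polynomial means its eigenvalue under $\{x_1,-\}$. Thus $x_1$ and $f$ have weight $0$, and $\Theta_{ij}$ has weight $w_i+w_j$.

\begin{proof}[Proof of Theorem \ref{main}]
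\mbox{}

\noindent{\bf Step 1: pairing the coordinates.}
Let $L$ be the subspace on which all coordinates of nonzero weight vanish. The vector field $\{x_1,-\}$ is zero along $L$. For $p\in L\cap X$, Lemma \ref{basic}(1) then gives $s\,x_1(p)=\{\ell,x_1\}(p)=0$. Hence
\begin{equation}\label{fixed}
f|_L\text{ is a nonzero constant times a power of }x_1 .
\end{equation}
In particular
\begin{equation}\label{f1}
\partial f/\partial x_1=\Theta_{23}\Theta_{45}-\Theta_{24}\Theta_{35}+\Theta_{25}\Theta_{34}
\end{equation}
contains a power of $x_1$. After renumbering $x_2,\dots,x_5$, we may assume that $\Theta_{23}$ contains $x_1^{k-1}$ and $\Theta_{45}$ contains $x_1^{l-1}$. Here $k,l\ge2$ by indecomposability. Then $w_3=-w_2$, $w_5=-w_4$, and
\begin{equation}\label{kl}
d_2+d_3=ks,\qquad d_4+d_5=ls,\qquad d=(k+l-1)s .
\end{equation}
We may also assume that $w_2\ge w_4\ge0$, so that $w_2>0$.

If $w_4=0$, then by (\ref{fixed}) every monomial of $f$ is a power of $x_1$ or a multiple of $x_2x_3$. In view of (\ref{cube}), the $(x_4,x_5)$-plane then lies in $\Sigma$, contrary to Lemma \ref{basic}(3). So $w_4>0$, and after rescaling $x_1$ we have
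$$(w_1,\dots,w_5)=(0,j,-j,1,-1)\qquad\text{for a real number }j\ge1 .$$

\medskip
\noindent{\bf Step 2: $j=k=2$.}
The $(x_2,x_4)$-plane does not lie in $\Sigma$, so some $\partial f/\partial x_i$ contains a monomial $x_2^ax_4^b$. We have $a+b\ge2$ by (\ref{cube}), and $aj+b=-w_i\le j$. This forces $a=0$, $i=3$ and $b=j$. Thus $j$ is an integer, $j\ge2$, and $f$ contains $x_3x_4^j$. In the same way, the $(x_3,x_5)$-plane shows that $f$ contains $x_2x_5^j$. Hence
\begin{equation}\label{two}
d_3+jd_4=d=d_2+jd_5 .
\end{equation}
Adding these two equations and using (\ref{kl}), we get
\begin{equation}\label{k}
k=2+(j-2)l .
\end{equation}

Suppose that $j\ge3$. Apply Lemma \ref{basic}(2) to a point of the $x_2$-axis. It shows that $f$ contains a power of $x_2$ multiplied by at most two further variables. The only such monomials of weight $0$ in $\m^3$ are $x_2^2x_3^2$ and $x_1x_2x_3$. If $f$ contains the first, then $2k=k+l-1$, whereas $k>l$ by (\ref{k}). If $f$ contains the second, then one of the six entries in (\ref{f1}) contains $x_2$, as they all lie in $\m$. But these entries have weights $0$, $\pm(j+1)$ and $\pm(j-1)$, none of which equals $j$. Hence $j=2$, and $k=2$ by (\ref{k}).

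\medskip
\noindent{\bf Step 3: the bracket.}
By (\ref{kl}) and (\ref{two}), there is a rational number $t$ with
$$(d_1,\dots,d_5)=\tfrac s2\,(2,2,2,l,l)+t\,(0,2,-2,1,-1).$$
Both $f$ and the bracket are homogeneous of weight $0$. We may therefore replace the $\C^*$-action by the one in which the coordinates have degrees $(2,2,2,l,l)$. Then $f$ is still homogeneous, and the bracket has degree $-2$. Degrees and weights now give the following.\\
$\bullet$ $\Theta_{23}$ has degree $2$ and weight $0$, and it contains $x_1$. So $\Theta_{23}=\alpha x_1$ with $\alpha\ne0$.\\
$\bullet$ For $i\le3$, the entries $\Theta_{i4}$ and $\Theta_{i5}$ have odd weight, so each of their monomials involves $x_4$ or $x_5$. As their degree is $l$, they lie in $W=\C x_4\oplus\C x_5$.\\
$\bullet$ $\Theta_{45}$ is nonzero, of weight $0$ and degree $2l-2$. Each of its monomials has an even number of factors from $x_4,x_5$, and fewer than two. So $\Theta_{45}\in\C[x_1,x_2,x_3]$.

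Consequently $(x,h,y)=(x_2,x_1,x_3/\alpha)$ is an $\mathfrak{sl}_2$-triple, and $W$ is its standard representation. With $e_0=x_4$ and $e_1=\{y,e_0\}$, all brackets other than $\{e_0,e_1\}$ are those of $\Theta_n$. Since $\mathfrak{sl}_2$ acts trivially on $\bigwedge^2W$, the nonzero polynomial $\{e_0,e_1\}$ lies in $\C[x,h,y]^{\mathfrak{sl}_2}=\C[\Delta]$. It is homogeneous of positive degree, so it is a constant multiple of $\Delta^{n-1}$ for some $n\ge2$. Multiplying $e_0$ and $e_1$ by a common constant, we make it equal to $2n\Delta^{n-1}$.

Now $\Theta=\Theta_n$, and the degrees are $2,2,2,2n-1,2n-1$ because $2l-2=4(n-1)$. By (\ref{Pf}), $f$ is a nonzero constant multiple of $f_n$. Hence $X\cong X_n$ as conical symplectic varieties.
\end{proof}

\end{document}
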